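# Linear Regge Trajectories and the Critical Point in Holographic QCD with a Fixed Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the phase diagram of Einstein-Maxwell-dilaton gravity when one action describes all temperatures and densities. The equilibrium black holes are shown to minimize an explicit functional of the dilaton profile. With this functional we prove that a soft wall in the gauge kinetic function forces a first-order transition at low temperature and nonzero chemical potential. For an exactly linear Regge spectrum with a large enough slope, we prove that the transition ends at a critical point. We give explicit models which, in addition, have no transition at zero chemical potential. We also bound the pressure, the fourth-order susceptibility and the speed of sound.

## I. Introduction

At zero baryon chemical potential, lattice QCD finds a crossover between hadronic matter and the quark-gluon plasma [1]. The crossover is expected to sharpen with density and to become a first-order transition beyond a critical point. The sign problem prevents a direct lattice test, so it is useful to know which properties of a strongly coupled theory produce this phase diagram.

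Bottom-up holography offers a setting for this question. The soft-wall model [2] accounts for linear Regge trajectories, and the Einstein-Maxwell-dilaton (EMD) system makes the background dynamical. Building on [3], Yang and Yuan [4] obtained an analytic EMD model with vector meson masses $m_n^2=4cn$, a crossover at small $\mu$, and a first-order line ending at a critical point. Their method, potential reconstruction, remains in wide use [5]. It has the known drawback that the dilaton potential changes with $T$ and $\mu$, so the black holes being compared solve different theories.

Models with a fixed action have been treated numerically, beginning with [6, 7] and continuing with fits to lattice data [8]. A Bayesian analysis [9] finds a critical point in nearly all posterior samples, at $T=101$–$108$ MeV and $\mu_B=560$–$625$ MeV, although many prior samples have none. Recently, Aref'eva, Polevov and Slepov [10] froze the potential of a light-quark reconstruction model at its vacuum form. They found that the crossover was lost, and recovered it by a numerical refit. We know of no proof of this phase structure for a fixed action with a Regge spectrum, and of no general criterion for the first-order transition.

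In this paper we keep the action fixed and compare all of its static, homogeneous and isotropic black holes. For the class of couplings defined in section II we prove the following.

1. The dominant black hole exists for every $T>0$ and $\mu$, and it minimizes an explicit functional.
2. If the gauge kinetic function falls faster than the squared warp factor of the vacuum, there is a first-order transition at every sufficiently low temperature. No small coupling is needed. The Regge choice of [4] satisfies this condition.
3. For that choice, with a dimension-three source $\Lambda$ and $c/\Lambda^2$ large enough, the transition persists up to a critical point with $\mu_c>0$ and $T_c<\sqrt{2c}/\pi$. For an explicit family of potentials there is no transition at $\mu=0$.
4. Zero-density data bound the pressure at every $\mu$. At $\mu=0$, the bound $c_s^2\le1/3$ holds at all temperatures.

The qualitative conclusions of [4] are thereby established within a single theory, and the first-order transition is shown to follow from the soft wall itself.

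Section II sets up the equations, explains why reconstruction cannot give these results, and introduces the energy functional. Section III treats the spectrum, the thermodynamics, the phase diagram and the equations of state. Section IV gives the conclusions and their limits.

## II. Einstein-Maxwell-Dilaton System

In units $16\pi G_5=L=1$, the background action is

$$
S=\int d^5x\sqrt{-g}\left[R-\frac{f(\phi)}{4}F^2-\frac12(\partial\phi)^2-V(\phi)\right].\tag{2.1}
$$

Mesons are modes of a probe vector field with the same kinetic function $f$. We specify $V$ through the superpotential of the vacuum flow,

$$
V=18W_\phi^2-12W^2,\qquad \beta=6W_\phi/W .\tag{2.2}
$$

Throughout, $V$ and $f$ are smooth, and $f$ is positive and bounded with $f(0)=1$. The function $W$ is even, positive and $C^2$, with $W(0)=1$. We assume that $\beta>0$ for $\phi>0$ and that

$$
\beta=\nu\phi+O(|\phi|^{1+\alpha}),\qquad \liminf_{\phi\to\infty}\beta>0,\qquad a\equiv1-\tfrac16\sup\beta^2>0,\tag{2.3}
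$$

where $0<\nu<2$ and $\alpha>0$. The dual operator has dimension $4-\nu$. The last condition excludes the confining potentials, which already have a transition at $\mu=0$ [6, 11].

We write the metric as

$$
ds^2=-N^2Hr^2dt^2+\frac{dr^2}{Hr^2}+r^2d\vec x^{\,2},\tag{2.4}
$$

and set $b=\ln r$. A prime denotes $d/db$, and integrals without limits run from the horizon $b_H$ to infinity. Gauss's law gives $A_t'=\rho N/(fr^2)$, where $\rho$ is the charge density. With $M=3NHr^4$ and $U=V+\rho^2/(2fr^6)$, the equations of motion are

$$
N'=\tfrac16N\phi'^2,\qquad M'=-Nr^4U,\qquad (M\phi')'=3Nr^4U_\phi .\tag{2.5}
$$

The remaining Einstein equation follows from the Bianchi identity. We impose $M=A_t=0$ at the horizon. At the boundary, $N\to1$ and $r^\nu\phi\to\Lambda^\nu$, with the same $\Lambda>0$ for all states. Then

$$
s=4\pi r_H^3,\qquad 3Ts=M'(b_H),\qquad \mu=\rho w,\qquad w=\int\frac{N\,db}{fr^2}.\tag{2.6}
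$$

The vacuum has $\phi_v'=-\beta(\phi_v)$, $H=W_v^2$ and $N=1/W_v$, where $W_v=W(\phi_v)$. Its conformal coordinate is $z=\int_r^\infty dr/(r^2W_v)$. Since $W_v'/W_v=-\beta^2/6$,

$$
1\le W_v\le C(1+\Lambda/r)^{1-a},\qquad \frac1{rW_v}\le z\le\frac1r .\tag{2.7}
$$

Here and below, $C$ is a positive constant whose value may change from line to line.

*Potential reconstruction.* In [4] the metric is $r^2(-g\,dt^2+dz^2/g+d\vec x^{\,2})$, with the same functions $r(z)$ and $f(z)$ for every state. The equation for $g$ integrates to $-r^3\partial_zg=Ts+\rho A_t$. Regard $I=\int_0^{z_H}dz/r^3$ and $w$ as functions of $z_H$, and let $I_1=\int_0^{z_H} I\,dw$. The conditions $g(0)=1$ and $g(z_H)=0$ give

$$
T=T_0(s)\,(1-\rho^2I_1),\qquad T_0=\frac1{sI}.\tag{2.8}
$$

The Maxwell relation $(\partial T/\partial\rho)_s=(\partial\mu/\partial s)_\rho$ requires $dI_1/ds=-2I_1/s$. Thus $I_1=k/s^2$ with $k$ constant, and

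$$
T=T_0(s)\left[1-\frac{k\mu^2}{(sw)^2}\right],\qquad sw=2k\int_1^\infty T_0(sy)\frac{dy}{y^2}.\tag{2.9}
$$

If $T_0$ increases with $s$, so does $sw$, and so does $T$ at fixed $\mu$ wherever $T>0$. A family of this kind can therefore turn a crossover into a first-order transition only by violating the Maxwell relation. We must let the dilaton profile respond to the state.

*The energy functional.* Define

$$
\xi=\phi'+\beta(\phi),\qquad P=e^{-\frac16\int_b^\infty\xi^2db},\qquad n=NW^2=P\,e^{\frac16\int_b^\infty\beta^2db}.\tag{2.10}
$$

The first two equations of (2.5) imply

$$
(3nr^4-M)'=\tfrac12nr^4\xi^2+\frac{\rho^2N}{2fr^2}.\tag{2.11}
$$

The boundary value of $3nr^4-M$ is the energy density, renormalized with the counterterm $W$ so that it vanishes in the vacuum. It equals

$$
E=E_0+\tfrac12\rho^2w,\qquad E_0=3n_Hr_H^4+\tfrac12\int nr^4\xi^2\,db .\tag{2.12}
$$

We use this expression off shell. A *profile* is a radius $r_H>0$ together with a locally absolutely continuous function $\phi$ on $[b_H,\infty)$ such that $r^\nu\phi\to\Lambda^\nu$ and $\int r^4\xi^2db<\infty$. For any profile, $N$ and $M$ are defined by the first two equations of (2.5). Every black hole of finite energy gives a profile. If $E(b)$ is the energy of the same $\phi$ and $\rho$ with the horizon moved out to $b$, then (2.11) gives

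$$
M(b)=E(b)-E(b_H).\tag{2.13}
$$

That static black holes extremize the mass at fixed area and charge goes back to Sudarsky and Wald [12]. Solving the constraint for the mass, and bounding it with a superpotential, are ideas from positive-energy arguments [13]. A minimization of $E-TS$ for spherical Einstein-scalar black holes appears in [14].

We need three estimates. First, $n\ge P$ and $dP=P\xi^2db/6$ give

$$
E_0\ge3P_Hr_H^4+3\int r^4dP=3r_H^4+3\int(r^4-r_H^4)\,dP .\tag{2.14}
$$

In particular, $s\le CE_0^{3/4}$.

Second, let $R=\max(E_0^{1/4},\Lambda)$. By (2.14), $P\ge1/2$ for $r\ge R$, and the integral of $r^4\xi^2$ over this region is at most $4E_0$. The function $\vartheta=r^\nu\phi$ obeys

$$
|\vartheta'|\le r^\nu|\xi|+Cr^{-\nu\alpha}|\vartheta|^{1+\alpha}.\tag{2.15}
$$

By the Cauchy-Schwarz inequality, the first term integrates from $r$ to infinity to at most $CR^\nu(R/r)^{2-\nu}$. Integrating inward gives $|\vartheta|\le2R^\nu$ for $r\ge KR$, with $K$ a large constant. In this region $N\ge1/C$, and further inside we can use $\beta^2/6\le1-a$. Hence

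$$
w\ge\frac1{CR^2},\qquad n\le CP\,(1+R/r)^{1-a}.\tag{2.16}
$$

The limits $\vartheta\to\Lambda^\nu$ and $N\to1$ are uniform when $E_0$ is bounded.

Third, a profile with small $\xi$ follows the vacuum. Put $\beta_*=\min(1,(\Lambda/r)^\nu)$. There is a $\delta_0>0$ such that

$$
\int_{b_1}^\infty\frac{|\xi|}{\beta_*}\,db\le\delta_0\quad\Longrightarrow\quad\phi(b)=\phi_v(b+d(b)),\quad|d|\le1\quad\text{for }b\ge b_1 .\tag{2.17}
$$

Indeed, $d(\infty)=0$ and $d'=-\xi/\beta(\phi)$, while $\beta(\phi)\ge\beta_*/C$ as long as $|d|\le1$.

## III. Phase Structure

### A. Meson Spectrum

A transverse vector mode in the vacuum satisfies $\partial_z(h\,\partial_zv)+m^2hv=0$, with $h=fr$. The choice $h=e^{-cz^2}/z$ gives the Schrödinger potential $3/(4z^2)+c^2z^2$ and the exact spectrum $m_n^2=4cn$, $n\ge1$ [2, 4]. We impose this choice on the vacuum only. Along the vacuum flow, $x=\Lambda/r$ is a function of $\phi$, and

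$$
f(\phi)=\frac xZ\,e^{-cZ^2/\Lambda^2},\qquad Z=\Lambda z=\int_0^x\frac{dx}{W}.\tag{3.1}
$$

We use (3.1) when $\nu=1$ and $W$ is analytic. Then $x(\phi)$ is odd and analytic, and $f$ is even, analytic and bounded. The ratio $c/\Lambda^2$ is a coupling constant of the action.

The first-order transition will need only the *soft-wall condition*

$$
\lim_{r\to0}\frac{f(\phi_v)}{r^2}=0 .\tag{3.2}
$$

It holds for (3.1), because $z$ grows at least like $r^{-a}$.

Condition (3.2) also follows from a vector mass gap alone, provided $f$ is non-increasing at large $\phi$. By a gap $m>0$ we mean that $\int_0^\infty h(\partial_zv)^2dz\ge m^2\int_0^\infty hv^2dz$ whenever $v(0)=0$. Let $y(z)=\int_0^zdz/h$. The test function $v=\min(y,y(z_1))$, familiar from weighted Hardy inequalities [15], gives $\int_{z_1}^\infty h\,dz\le1/(m^2y(z_1))$. The Cauchy-Schwarz inequality on $[z_1,z_1+1/m]$ then gives

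$$
y(z_1+1/m)\ge2y(z_1).
$$

So $y$ grows exponentially. Since $h$ eventually decreases, $y\le C+z/h$. Thus $h$ decays exponentially in $z$, and (3.2) follows from (2.7).

If $\beta\to3\gamma$, so that $V_\phi/V$ has the asymptotic slope $\gamma$, and if $f\sim e^{-\lambda\phi}$, then (3.2) holds for $\lambda\gamma>2/3$. The model of [7] has $\lambda=1.2$ and $\gamma=0.606$, which satisfy this inequality. The posterior couplings of [9] have a similar $\gamma$ and decay faster.

### B. Black Hole Thermodynamics

For $T>0$, define the canonical free energy and the pressure by

$$
\mathcal F(T,\rho)=\min_{\rm profiles}(E-Ts),\qquad p(T,\mu)=\max_\rho(\mu\rho-\mathcal F)=\max_{\rm profiles}\left[Ts+\frac{\mu^2}{2w}-E_0\right].\tag{3.3}
$$

*These extrema are attained, and every extremizer is a regular black hole with temperature $T$ and the prescribed $\rho$ or $\mu$.* We give the proof for $p$. For $\mathcal F$ one keeps $\rho$ fixed.

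Take a minimizing sequence for $\Omega=E-Ts-\mu\rho$, with $\rho=\mu/w$. By (2.14) and (2.16),

$$
\Omega\ge E_0-CTE_0^{3/4}-C\mu^2R^2,
$$

so $E_0$ and $\rho$ are bounded. At fixed $\phi$ and $\rho$, move each horizon outward to a global minimum of $E(b)-Ts(b)$. This does not raise $\Omega$, so $E_0$ and $r_H$ remain bounded. By (2.13),

$$
M(b)\ge4\pi T(r^3-r_H^3).\tag{3.4}
$$

In particular $M'(b_H)\ge3Ts$. Since $-U\le12W^2$, this gives $n_Hr_H\ge\pi T$. By (2.16), both $r_H$ and $P_H$ are then bounded away from zero, and so $\int r^4\xi^2db\le2E_0/P_H$ is bounded. Along a subsequence, $r_H$ and $\rho$ converge, $\phi_j\to\phi$ locally uniformly, and $\phi_j'\to\phi'$ weakly in $L^2$. The limit is a profile, because $\vartheta_j\to\Lambda^\nu$ uniformly at the boundary.

We next check that the energy cannot increase in the limit. The functions $m_j=M_j/N_j$ are non-negative by (3.4) and obey $m_j'=-m_j\phi_j'^2/6-r^4U_j$. On bounded intervals $m_j'\le C$, so they are uniformly small near the horizon. By Helly's theorem a subsequence converges pointwise and boundedly. With $N$ taken from the limit profile,

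$$
(Nm_j)'=\tfrac16Nm_j(\phi'^2-\phi_j'^2)-Nr^4U_j\le-\tfrac13Nm_j\phi'(\phi_j'-\phi')-Nr^4U_j .\tag{3.5}
$$

The integral of the first term on the right tends to zero by weak convergence. Hence $\limsup m_j\le M/N$ at every $b>b_H$. By (2.11), $3n_jr^4-M_j\le E_j$, so

$$
\frac{3nr^4-M}{N}\le\liminf_j\frac{E_j}{N_j(b)} .
$$

Letting $b\to\infty$ gives $E\le\liminf E_j$. The limit is therefore a minimizer.

Any minimizer satisfies (3.4), so $M>0$ outside the horizon and $M'(b_H)>0$. Using (2.13), a variation supported away from the two ends gives

$$
\delta E=\int\left(Nr^4U_\phi\,\delta\phi+\tfrac13M\phi'\,\delta\phi'\right)db .\tag{3.6}
$$

Its vanishing is the last equation of (2.5). It follows that $M\phi'$ has a limit at the horizon. This limit is zero, since otherwise $\phi'\sim1/(b-b_H)$ would not be square integrable. Thus $\phi'=3M^{-1}\int_{b_H}^bNr^4U_\phi\,db$, and iterating this formula shows that $\phi$ is smooth up to the horizon. Varying $b_H$ in both directions gives $M'(b_H)=3Ts$, and varying $\rho$ gives $\mu=\rho w$. This completes the proof.

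Every black hole is a profile, so $p$ is the pressure of the dominant one. We call the minimizers of $\Omega$ *equilibrium states*, and record three consequences.

* The pressure is convex in $(T,\mu)$, with $(s,\rho)$ as a subgradient. Hence the first law holds, and the equilibrium density is non-decreasing in $\mu$.
* The compactness argument shows that a limit of equilibrium states at $T>0$ is an equilibrium state. A jump in the density therefore means that two black holes coexist.
* The vacuum profile cut at $r_H$ has $E_0=3W_vr_H^4$, which is less than $Ts$ for small $r_H$. Hence $p>0$, and the thermal gas never dominates.

### C. Phase Diagram

#### 1. The first-order transition

*Assume (3.2). For every sufficiently small $T$, the equilibrium density jumps at some $\mu_*(T)$ by an amount that stays bounded below as $T\to0$. In this limit $\mu_*(T)\to\mu_0$, where*

$$
\mu_0^2=\inf_{\rm profiles}2E_0w,\qquad0<\mu_0<\infty .\tag{3.7}
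$$

The mechanism is that a state of low energy must follow the vacuum deep into the soft wall, where it can hold almost no charge. The precise statement is

$$
E_0w\to\infty\quad\text{as}\quad E_0\to0,\quad\text{uniformly over profiles.}\tag{3.8}
$$

To prove it, let $\omega=r^4W_v$ and $J(b)=\int_b^\infty\omega\xi^2db$. We have $3\le\omega'/\omega\le4$, and $\omega\beta_*^2$ is comparable to $\Lambda^{2\nu}r^{4-2\nu}$ for $r\ge\Lambda$. The Cauchy-Schwarz inequality therefore gives

$$
\int_b^\infty\frac{|\xi|}{\beta_*}\,db\le C\left(\frac{J}{\omega\beta_*^2}\right)^{1/2}.
$$

Move inward from the boundary until either $J=\delta\,\omega\beta_*^2$ or the horizon is reached, and call this point $b_1$. For a small fixed $\delta$, (2.17) applies on $[b_1,\infty)$. The integrals of $|\xi|$ and $\xi^2$ are bounded there, so

$$
n=W(\phi)\exp\left[\tfrac16\int_b^\infty(\beta\xi-\xi^2)\,db\right]
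$$

lies between $W_v/C$ and $CW_v$.

If $b_1=b_H$, the first term of $E_0$ is at least $\omega(b_1)/C$. Otherwise the second term is at least $J(b_1)/C$. In both cases $E_0\ge\omega\beta_*^2/C$, evaluated at $b_1$. Thus $r_1\to0$ as $E_0\to0$. Keeping only the interval $[b_1,b_1+1]$ in $w$, we find

$$
w\ge\frac1{CW_v(b_1)\,r_1^2\bar f},\qquad\bar f=\max_{|b-b_1|\le2}f(\phi_v(b)).
$$

Hence $E_0w\ge r_1^2/(C\bar f)$, which diverges by (3.2). This proves (3.8). When $E_0$ is bounded away from zero, (2.16) bounds $E_0w$ from below, so $\mu_0>0$.

Now choose $e_0>0$ such that $E_0\le e_0$ implies $E_0w\ge4\mu_0^2$. An equilibrium state with $0\le\mu\le2\mu_0$ has $p=Ts+\mu^2/(2w)-E_0>0$. For small $T$ there are two cases.

* *Dilute states*, with $E_0\le e_0$. Here $\mu^2/(2w)\le E_0/2$, so $E_0<2Ts\le CTE_0^{3/4}$. Therefore $E_0$, $p$ and $\rho$ are all at most $CT^4$.
* *Dense states*, with $E_0>e_0$. Here $\mu^2/(2w)\ge(1-CT)E_0$. Therefore $\mu^2\ge(1-CT)\mu_0^2$ and $\rho\ge e_0/(2\mu_0)$.

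For $\mu^2<(1-CT)\mu_0^2$, only dilute states are possible. For any fixed $\mu\in(\mu_0,2\mu_0]$, some profile has $\mu^2/(2w)>E_0$. Then $p$ has a positive lower bound independent of $T$, and only dense states are possible at small $T$. The density must therefore jump by at least $e_0/(2\mu_0)-CT^4$, at a chemical potential that tends to $\mu_0$. This proves the claim.

The power $r^2$ in (3.2) cannot be lowered. If instead $f(\phi_v)/r^2\to\infty$, the cut vacuum profiles have $E_0w=3\omega(b_H)\int r^2db/(f\omega)\to0$, so $\mu_0=0$.

#### 2. The critical point

*Let $W$ be analytic with $\nu=1$, and let $f$ be the Regge function (3.1). If $c/\Lambda^2$ is large enough, there is a temperature $0<T_c<\sqrt{2c}/\pi$ such that a first-order transition occurs at every $T<T_c$. As $T\uparrow T_c$ the jump tends to zero. The coexisting states accumulate at an equilibrium state with $\mu_c>0$ and*

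$$
\left(\frac{\partial\mu}{\partial\rho}\right)_T=\left(\frac{\partial^2\mu}{\partial\rho^2}\right)_T=0 .\tag{3.9}
$$

We use units $c=1$, so that $\Lambda$ is small. All constants below are independent of $\Lambda$. From (3.1),

$$
x\,\partial_x\ln\frac1f=\frac{2xZ}{\Lambda^2W}-\left(1-\frac x{ZW}\right).
$$

Since $x/W\le Z\le x$, the first term is at least $\min(1,x^2)/(C\Lambda^2)$ and the bracket is at most $C\min(1,x^2)$. So $f$ decreases with $|\phi|$ for small $\Lambda$, and $f\le1$.

Define $D(\rho)=\mathcal F(T,\rho)+\pi^4T^4$. By (2.14), a minimizer at fixed $\rho$ satisfies

$$
D\ge\left(3r_H^4-4\pi Tr_H^3+\pi^4T^4\right)+3\int(r^4-r_H^4)\,dP+\tfrac12\rho^2w .\tag{3.10}
$$

All three terms are non-negative, and the first vanishes only at $r_H=\pi T$.

*Step 1: $\mathcal F$ is not convex in $\rho$ at low temperature.* Let $T\le1/\pi$. The vacuum profile cut at $r_H=\pi T$ gives $D(0)\le C\Lambda^2T^2$, because $W_v-1\le C\Lambda^2/r^2$. Next take the profile that follows the vacuum for $r\ge1$ and is constant for $\pi T\le r\le1$. It has $\phi=O(\Lambda)$ and $w\le C/T^2$, so $D(\Lambda T)\le C\Lambda^2$.

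Suppose $D$ were convex on $[0,\Lambda T]$. Then $D(\Lambda T^3)\le C\Lambda^2T^2$. By (3.10), the minimizer at $\rho=\Lambda T^3$ would have $w\le C/T^4$ and $r_H\le C\sqrt T$. For $r_1=K\sqrt T$ with $K$ large, it would also have $P(b_1)\ge1/2$ and $\int_{b_1}^\infty r^4\xi^2db\le C\Lambda^2T^2$. Hence

$$
\int_{b_1}^\infty\frac{|\xi|}{\beta_*}\,db\le C\left(\frac{\Lambda T}{r_1^2}+\frac T{r_1}\right)\le\frac CK .
$$

Fix $K$ so that (2.17) applies. For $r_1\le1$, equations (2.7) and (3.1) show that the interval $[b_1,b_1+1]$ contributes at least $C^{-1}r_1\exp(r_1^{-2a}/C)$ to $w$. This exceeds $C/T^4$ for small $T$, a contradiction. So there is a $T_1$, independent of $\Lambda$, such that $\mathcal F$ is not convex on $[0,\Lambda T]$ for any $T\le T_1$.

*Step 2: the limit $\Lambda\to0$.* Put $\phi=\Lambda\psi$ and $\rho=\Lambda q$. The rescaled equations are analytic in $\Lambda^2$. At $\Lambda=0$ the metric is AdS-Schwarzschild with $r_H=\pi T$, and

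$$
\left[(r^4-r_H^4)\psi'\right]'+3r^4\psi=\frac{q^2u_\psi}{2r^2},\qquad u=e^{\psi^2},\qquad r\psi\to1,\qquad w=\int\frac{u\,db}{r^2}.\tag{3.11}
$$

Suppose $y$ is regular at the horizon and solves $[(r^4-r_H^4)y']'+3r^4y=\mathcal Ky$ with $\mathcal K\ge0$. Then

$$
\left[(r^4-r_H^4)\,r^{-2}(ry)'\right]'=(r_H^4+\mathcal K)\,r^{-2}(ry).\tag{3.12}
$$

Unless $y\equiv0$, the function $ry$ therefore keeps its sign and grows in modulus. Since $u$ is convex, this applies to the difference of two solutions of (3.11) and to the linearized equation. So the solution is unique, and $\partial(\lim r\psi)/\partial\psi_H>0$.

Applied to $\psi$ itself, (3.12) gives $0<\psi<1/r$. In addition, (3.11) shows that $\psi$ increases outward from the horizon as long as $r^6\le q^2/3$. Together these facts give

$$
\psi^2<\tfrac12\ \text{ everywhere}\quad\text{if}\quad T\ge T_2\equiv\frac{\sqrt2}\pi\quad\text{or}\quad q^2\ge24 .\tag{3.13}
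$$

Let $\dot\psi=\partial\psi/\partial q$, which is $O(r^{-3})$. Then $\partial\mu/\partial\rho=w-\mathcal A$, with $\mathcal A=-q\int u_\psi\dot\psi\,db/r^2$. Differentiate (3.11) in $q$, multiply by $\dot\psi$ and integrate. The result is

$$
\mathcal A=\int\left[\frac{r^4-r_H^4}{r^2}\,(r\dot\psi)'^2+r_H^4\dot\psi^2+\frac{q^2u_{\psi\psi}\dot\psi^2}{2r^2}\right]db .
$$

The Cauchy-Schwarz inequality now gives $\mathcal A^2\le2\mathcal A\int u_\psi^2\,db/(u_{\psi\psi}r^2)$, and therefore

$$
\frac{\partial\mu}{\partial\rho}\ge\int\frac{1-2\psi^2}{1+2\psi^2}\,\frac{u\,db}{r^2}.\tag{3.14}
$$

This is positive under either condition in (3.13).

*Step 3: restoring the backreaction.* Let $(T,q)$ lie in a compact set with $T>0$. We first show that every minimizer at fixed $\rho$ approaches the solution of (3.11). The cut vacuum profile gives $D\le C\Lambda^2$. By (3.10), $r_H\to\pi T$, and $\int_{b_H+\ell}^\infty r^4\xi^2db\le C_\ell\Lambda^2$ for any fixed $\ell>0$. By (2.15), $|\phi|\le C_\ell\Lambda/r$ for $b\ge b_H+\ell$.

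Let $\phi_{\max}$ be the maximum of $|\phi|$ on $[b_H,b_H+\ell]$. It is bounded by the estimates of section III B, so $|V_\phi|\le C\phi_{\max}$ on this interval. If the maximum is not at the outer end, then $M\phi'=0$ where it is attained. Suppose $\phi>0$ there, the other sign being identical. While $\phi$ stays positive, the electric part of $U_\phi$ is non-negative, so $(M\phi')'\ge-C\phi_{\max}$. By (3.4), $\phi'\ge-C\phi_{\max}$ from that point outward. Choosing $C\ell\le1/2$ gives $\phi_{\max}\le2|\phi(b_H+\ell)|$.

Thus $|\psi|\le C/r$ everywhere, and every limit of minimizers solves (3.11). Solutions regular at the horizon depend analytically on $(r_H,\psi_H,q,\Lambda^2)$. So do $T$, $w$ and $\lim r\psi$, by the usual contraction argument for the integrated equations near the horizon and the boundary. At $\Lambda=0$, the map $(r_H,\psi_H)\mapsto(T,\lim r\psi)$ has a triangular Jacobian whose diagonal is nonzero by Step 2.

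By the implicit function theorem, for small $\Lambda$ the minimizer is unique and analytic in $(T,q,\Lambda^2)$ on the compact set. In particular $\mathcal F_\rho=\rho w=\mu$, and $\mathcal F_{\rho\rho}$ converges uniformly to the derivative in (3.14).

*Step 4: the end point.* Choose $\hat\mu$ larger than the maximum of $qw$ on $[T_1,T_2]\times[0,5]$ at $\Lambda=0$. By (2.16), all equilibrium states with $T\le T_2$ and $0\le\mu\le\Lambda\hat\mu$ have $q\le q_2$, for some constant $q_2>5$.

Apply Step 3 on $[T_1,T_2]\times[0,q_2]$. For small $\Lambda$ we have $\mathcal F_{\rho\rho}>0$ at $T=T_2$, at $q=0$, and for $q\ge5$. Let $T_c$ be the lowest temperature in $[T_1,T_2]$ at which $\mathcal F_{\rho\rho}\ge0$ on all of $[0,q_2]$. Step 1 and continuity give $T_1<T_c<T_2$.

For $T_1\le T<T_c$, there is a density with $q<5$ and $\mathcal F_{\rho\rho}<0$. It cannot minimize $\mathcal F-\mu\rho$. The equilibrium density rises from $0$ at $\mu=0$ to more than $5\Lambda$ at $\mu=\Lambda\hat\mu$, so it jumps across this value. For $T<T_1$, Step 1 gives a density at which $\mathcal F$ lies above its convex hull. That density is skipped in the same way, since $\rho\to\infty$ as $\mu\to\infty$ by (3.3).

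At $T_c$, the function $\mathcal F$ is convex, analytic and not affine on this range of densities, so it is strictly convex. As $T\uparrow T_c$, take any convergent sequence of coexisting pairs. Both limits minimize the same strictly convex function $\mathcal F-\mu_c\rho$, so they coincide at some $\rho_c$.

Each pair encloses a point with $\mathcal F_{\rho\rho}<0$, so $\mathcal F_{\rho\rho}(T_c,\rho_c)=0$. This forces $0<\rho_c<5\Lambda$, and hence $\mu_c>0$. Finally, $\rho_c$ is an interior minimum of $\mathcal F_{\rho\rho}$, so $\mathcal F_{\rho\rho\rho}=0$ there. This proves (3.9).

#### 3. The crossover

Neutral black holes do not involve $f$. Their phase structure can therefore be chosen through $W$ before $c/\Lambda^2$ is taken large. An explicit choice with $\nu=1$ is

$$
W=\left(\cosh\frac\phi\sigma\right)^{\sigma^2/6},\qquad\beta=\sigma\tanh\frac\phi\sigma,\qquad x=\sigma\sinh\frac\phi\sigma .\tag{3.15}
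$$

*For small enough $\sigma>0$ there is exactly one neutral black hole at each temperature, and it depends analytically on $T$.*

Let $\Gamma=3V_\phi/V=\beta-6\beta\beta_\phi/(24-\beta^2)$ and $t=\tanh(\phi/\sigma)$. For $\phi>0$ we have $0<\Gamma<\sigma$ and $\Gamma_\phi=(1-t^2)[\tfrac34(1+t^2)+O(\sigma^2)]$. So $0<\Gamma_\phi\le\tfrac34+O(\sigma^2)$. With $B=-\phi'$ and $Y=M'/M$, equations (2.5) give

$$
B'=-Y(B-\Gamma),\qquad B_H=\Gamma_H,\qquad M'-\left(4-\tfrac16B^2\right)M=3Ts .\tag{3.16}
$$

Take $\phi_H>0$. Since $[M(B-\Gamma)]'=M\Gamma_\phi B$, we have $B\ge\Gamma$, so $B$ decreases and $B<\sigma$. With $Y_0=4-\sigma^2/6$ and $\zeta=b-b_H$, the last equation of (3.16) gives

$$
Y\ge Y_0,\qquad M\ge3Ts\,(e^{Y_0\zeta}-1)/Y_0 .
$$

The inequality $B<2\phi$ is preserved, because $(B-2\phi)'<0$ wherever $B=2\phi$. So $\phi$ stays positive and decays no faster than $r^{-2}$, which makes its source positive. As $V$ is even, the neutral black holes with $\Lambda>0$ are labelled by $\phi_H>0$, up to scaling.

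Now vary $\phi_H$ at fixed $r_H$, and let $y=\partial\phi/\partial\phi_H$. Linearizing (2.5) shows that $N\,\delta(M/N)+M\phi'y/3$ is constant in $b$. It vanishes at the horizon, so $\delta\ln H=By/3$. The linearized dilaton equation and the derivative of (3.16) then read

$$
y''+Yy'+YQy=0,\qquad B''+YB'+YQB=-\frac{3Ts}MB',\qquad Q=\Gamma_\phi+\tfrac13(B-\Gamma)^2 .\tag{3.17}
$$

The ratio $\kappa=-y'/y$ starts at $Q_H$ and obeys $\kappa'=\kappa^2-Y(\kappa-Q)$. Since $0<Q\le\tfrac34+O(\sigma^2)$ and $Y\ge Y_0$, it stays in an interval $[0,\kappa_0]$ with $\kappa_0=1+O(\sigma^2)$. Thus $y\ge e^{-\kappa_0\zeta}$ and $y'\le0$.

The Wronskian of (3.17) gives

$$
MB^2(y/B)'=3Ts\int_{b_H}^byB'\,db\le0 .
$$

Hence $y\le B/B_H$, and so $B\ge B_He^{-\kappa_0\zeta}$. Inserting these bounds into the same identity gives

$$
B_H\frac{\partial\ln\Lambda}{\partial\phi_H}=B_H\lim_{b\to\infty}\frac yB\ge1-\frac{Y_0}2\int_0^\infty\frac{e^{2\kappa_0\zeta}-1}{e^{Y_0\zeta}-1}\,d\zeta=1-\ln2-O(\sigma^2).\tag{3.18}
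$$

On the other hand, $T=N_Hr_H|V_H|/12\pi$ gives

$$
B_H\frac{\partial\ln T}{\partial\phi_H}=\frac{B_H^2}3+\frac{B_H}3\int By'\,db\le\frac{\sigma^2}3 .
$$

For small $\sigma$, the derivative of $\ln(T/\Lambda)$ is therefore negative for all $\phi_H>0$. Every temperature occurs by section III B, and the claim follows.

Take $\sigma$ small and then $c/\Lambda^2$ large. The single action defined by (3.1) and (3.15) then has the exact spectrum $m_n^2=4cn$, no transition at $\mu=0$, and a first-order transition that extends from $T=0$ to a critical point.

### D. Equations of State

We return to the general couplings of section II. Let $s_0$, $\epsilon_0$ and $\chi_k=\partial_\mu^kp$ denote equilibrium quantities at $\mu=0$, at temperatures where $p$ is smooth. The neutral black hole at temperature $\tau$ is a profile with $E_0=\epsilon_0(\tau)$ and $1/w=\chi_2(\tau)$. Inserting it into (3.3) and (3.7) gives

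$$
p(T,\mu)\ge Ts_0(\tau)-\epsilon_0(\tau)+\tfrac12\chi_2(\tau)\mu^2,\qquad\mu_0^2\le\frac{2\epsilon_0(\tau)}{\chi_2(\tau)}\qquad\text{for every }\tau .\tag{3.19}
$$

The second inequality bounds the position of the low-temperature transition using zero-density data alone.

The right side of the first inequality is stationary in $\tau$ when $T=\tau-\mu^2\,\partial_\tau\chi_2/(2\,\partial_\tau s_0)$. This is the second-order contour of constant entropy used by Shah et al. [16] to extrapolate lattice data. In EMD models, the pressure obtained from that extrapolation is thus a lower bound at every $\mu$. Expanding the bound to order $\mu^4$ gives

$$
\chi_4\ge\frac{3\,(\partial_T\chi_2)^2}{\partial_Ts_0}.\tag{3.20}
$$

This inequality contains no model parameter. Data that violate it cannot be fitted by any $V$ and $f$ in our class.

Finally we consider the speed of sound at $\mu=0$. Extend the equilibrium profile smoothly inside the horizon, and let $G(b)=E(b)-Ts(b)$. At the horizon $\phi'=-3V_\phi/V$, so (2.5) and (2.13) give

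$$
G'(b_H)=0,\qquad G''(b_H)=3Ts\left(1-\tfrac16\phi_H'^2\right).
$$

Use this profile, cut at $b_H+\lambda\,\delta T$, as a trial state at temperature $T+\delta T$. At order $\delta T^2$, (3.3) gives $\partial_Ts\ge6s\lambda-G''\lambda^2$ for every $\lambda$. Hence $G''>0$ and $\partial_Ts\ge9s^2/G''$, which is

$$
c_s^2=\frac{s}{T\,\partial_Ts}\le\frac13-\frac12\left(\frac{V_\phi}V\right)^2_{\phi=\phi_H}.\tag{3.21}
$$

The right side is the adiabatic approximation of Gubser and Nellore [6], which is therefore an upper bound on the equilibrium branch. The weaker inequality $c_s^2\le1/3$ was established at high temperature in [17]. Here it holds at every temperature at which $c_s$ is defined.

## IV. Conclusion

We have recast the thermodynamics of the EMD system with a fixed action as a minimization over dilaton profiles. This lets us compare all planar black holes without solving for them. The soft wall that produces linear Regge trajectories forces a first-order transition at low temperature. For a large enough Regge slope the transition ends at a critical point, and the models (3.1), (3.15) also have no transition at zero chemical potential. The same principle gives the bounds (3.19)–(3.21).

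The first-order transition and the bounds require no small parameter. The proof of the critical point does: it needs $c/\Lambda^2$ above a threshold that we have not estimated. In that regime $T_c\gg\Lambda$, unlike in fits to QCD, so we make no new numerical prediction for the QCD critical point. For the fitted models of [7, 9] we have checked the infrared exponents, but not the global conditions (2.3).

Several questions remain. One is to extend the proof of the end point to all $c/\Lambda^2$, which requires control of the minimizer at fixed $T$ and $\rho$ under strong backreaction. Others are to show that the coexistence line is unique, to determine the critical exponents, and to include inhomogeneous phases. It would also be useful to test (3.20) against continuum lattice data.
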